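\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}

\title[One-box-shift homomorphisms]{A one-box-shift homomorphism between Specht modules is determined by one coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C20, 20C30}
\keywords{Specht module, Carter-Payne homomorphism, Garnir relation}

\begin{abstract}
Let $F$ be a field whose characteristic is not $2$, and let $\alpha$ and $\beta$ be partitions of $n$ that differ in the position of one node. We give a short proof that $\dim\Hom_{F\Sigma_n}(S^\alpha,S^\beta)\leq1$. The coefficients of a homomorphism are indexed by paths, and two classical identities for polytabloids leave only one candidate for the first path with a non-zero coefficient. The same argument determines the endomorphism rings of restricted and induced Specht modules.
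\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$ and an integer $n\geq1$, and write $\Sigma_n$ for the group of permutations of $\{1,\ldots,n\}$. Each partition $\alpha$ of $n$ labels a Specht module $S^\alpha$ for $F\Sigma_n$; we follow the conventions of James \cite{James}. In positive characteristic, the homomorphisms between two Specht modules are known only for special pairs of partitions.

One calls $\beta$ a {\em one-box-shift} of $\alpha$ if the Young diagram $[\beta]$ arises from $[\alpha]$ by moving one node to a lower row. In that case $[\alpha]\cup[\beta]$ is the diagram of a partition $\lambda$ of $n+1$. The {\em residue} of the node $(i,j)$ is $(j-i)1_F$. Carter and Payne \cite{CarterPayne} found a non-zero homomorphism $S^\alpha\rightarrow S^\beta$ whenever the moved node keeps its residue. Our subject is the matching uniqueness statement, Theorem 1.5 of Ellers and Murray \cite{EM10}. We allow $\alpha=\beta$.

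\begin{Theorem}\label{T:main}
Suppose that the characteristic of $F$ is not $2$. Let $\lambda$ be a partition of $n+1$, and let each of $\alpha$ and $\beta$ be obtained from $\lambda$ by removing a node. Then $\dim\Hom_{F\Sigma_n}(S^\alpha,S^\beta)\leq1$.
\end{Theorem}

The proof in \cite{EM10}, like that of Lyle \cite{Lyle} for Hecke algebras, expands a homomorphism in the basis of semi-standard homomorphisms. Each basis element is composed with the maps in James' kernel intersection theorem, the composites are rewritten in semi-standard form, and the resulting linear system is solved. The theorem can also be transferred from Weyl modules. There it follows from Kulkarni's computation of integral Ext groups \cite{Kulkarni}, or from work of Dixon on the quantum hyperalgebra, described in \cite{LyleMathas}.

The proof given here needs only the definition of a Specht module. It uses no basis theorem and no straightening, and it never computes the value or the sign of a coefficient. We order the rows and columns of $[\lambda]$ along its boundary, and attach an increasing path to every non-zero coefficient of a homomorphism. If a step of this path is longer than necessary, one exchange of two symbols produces a non-zero coefficient with an earlier path. So the earliest path is the same for all non-zero homomorphisms, and the theorem follows. Sections \ref{S:basic} and \ref{S:paths} contain the whole proof.

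Several ingredients have precedents. Geranios and Higgins \cite{GH} study endomorphisms of Specht modules in characteristic $2$ through coefficients subject to both row and column relations, and Section \ref{S:basic} takes the same point of view. Comparing zero-one matrices by alternating paths and interchanges is a standard technique, in the tradition of Ryser \cite{Ryser}. Our paths are relatives of the chains of rows that label semi-standard tableaux in \cite{EM10,Lyle}, and arguments by leading terms are familiar for Verma modules. What we add is the extremal argument of Proposition \ref{P:greedy}, which replaces the linear system.

The last two sections recover three further results of \cite{EM10}. Let $\lambda^1,\ldots,\lambda^m$ be the partitions obtained by removing a node from $\lambda$, with the nodes taken from top to bottom, and let $\rho_1,\ldots,\rho_m$ be the residues of these nodes. Let $L:=\sum_{i=1}^n(i,n+1)$ be the Jucys-Murphy element. The characteristic of $F$ is different from $2$ here and for the remainder of the paper.

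\begin{Theorem}\label{T:CP}
Let $u<v$. Then $\Hom_{F\Sigma_n}(S^{\lambda^v},S^{\lambda^u})$ is zero if $\rho_u\ne\rho_v$. If $\rho_u=\rho_v$, it has dimension $1$, and is spanned by the map between factors of the Specht series of $S^\lambda{\downarrow_{\Sigma_n}}$ that is induced by $\prod_{i=u+1}^{v}(L-\rho_i)$.
\end{Theorem}

\begin{Theorem}\label{T:res}
The algebra $\End_{F\Sigma_n}(S^\lambda{\downarrow_{\Sigma_n}})$ is generated by the action of $L$, and is isomorphic to $F[z]/\big(\prod_{u=1}^m(z-\rho_u)\big)$.
\end{Theorem}

\begin{Theorem}\label{T:ind}
Let $\sigma_0,\ldots,\sigma_m$ be the residues of the addable nodes of $[\lambda]$. Then $\End_{F\Sigma_{n+2}}(S^\lambda{\uparrow^{\Sigma_{n+2}}})$ is isomorphic to $F[z]/\big(\prod_{u=0}^m(z-\sigma_u)\big)$.
\end{Theorem}

By the Chinese remainder theorem, each of these two algebras has one block $F[z]/(z^d)$ for each residue that occurs, where $d$ is the multiplicity of that residue. The paper \cite{EM10} also expands the homomorphism in the semi-standard basis and bounds the position of its image in the Jantzen filtration. We do not treat those two questions.

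\section{Notation and basic results}\label{S:basic}

A {\em node} is any pair $(i,j)$ of positive integers. It lies in row $i$, counted from the top, and in column $j$, counted from the left. Permutations and homomorphisms act on the right. An $\alpha$-tableau $t$ is a bijective filling of $[\alpha]$ with the symbols $1,\ldots,|\alpha|$, and its tabloid $\{t\}$ records the row of each symbol. With $C_t$ the column stabilizer of $t$, the module $S^\alpha$ is spanned by the polytabloids
$$
e_t:=\sum_{\pi\in C_t}\sgn(\pi)\{t\pi\}.
$$

We need two classical identities. The first is the simplest Garnir relation, and the second belongs to the easy half of the kernel intersection theorem (compare \cite[7.2 and 17.18]{James}). We include their proofs.

\begin{Lemma}\label{L:relations}
Let $k$ be a symbol.
\begin{enumerate}
\item[(a)] If $X$ is the set of symbols in a column of $t$ to the left of $k$, then $e_t=\sum_{l\in X}e_t(k,l)$.
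\item[(b)] If $X$ is the set of symbols in a row of the $\beta$-tabloid $\{s\}$ above $k$, then in every element of $S^\beta$ the coefficients of $\{s\}$ and of the $\{s\}(k,l)$, $l\in X$, add up to zero.
\end{enumerate}
\begin{proof}
It is enough to prove both statements for polytabloids over $\mathbb Z$. Put $Z:=X\cup\{k\}$, and let $\Sigma_Z$ be the group of permutations of $Z$.

(a) In each tabloid of $e_t$, the $|X|+1$ symbols of $Z$ lie in the top $|X|$ rows, so two of them share a row. Hence
$$
0=e_t\sum_{\pi\in\Sigma_Z}\sgn(\pi)\pi=|X|!\,\Big(e_t-\sum_{l\in X}e_t(k,l)\Big).
$$

(b) Let $X$ be row $i$ of $\{s\}$, and let $t$ be a $\beta$-tableau. The tabloids in question form a $\Sigma_Z$-orbit. If two symbols of $Z$ share a column of $t$, their transposition preserves the orbit and negates $e_t$, so the sum for $e_t$ is zero. Otherwise, as $|Z|=\beta_i+1$, some symbol of $Z$ lies to the right of column $\beta_i$ in $t$. This symbol is above row $i$ in every tabloid of $e_t$, and in no tabloid of the orbit. So again the sum is zero.
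\end{proof}
\end{Lemma}

Fix a partition $\lambda$ of $n+1$. We consider an $F\Sigma_n$-homomorphism $\theta:S^\alpha\rightarrow S^\beta$ in either of two cases:
\begin{enumerate}
\item[(H)] $\alpha$ and $\beta$ are as in Theorem \ref{T:main}, and the symbols are $1,\ldots,n$;
\item[(E)] $\alpha=\beta=\lambda$, and there is an extra symbol $n+1$.
\end{enumerate}
Case (E) is not needed for Theorem \ref{T:main}.

A {\em placement} $P$ puts each symbol in a node, so that each column receives as many symbols as it has nodes in $[\alpha]$, and each row as many as it has nodes in $[\beta]$. Symbols may share a node, and may lie outside $[\lambda]$. The rows of $P$ form a $\beta$-tabloid $\{P\}$. Its columns, each sorted into increasing order, form an $\alpha$-tableau, whose polytabloid we denote by $e_P$. Set
$$
\theta(P):=\mbox{the coefficient of $\{P\}$ in $e_P\theta$},
$$
and call $P$ {\em live} if $\theta(P)\ne0$. The rows and the columns of a placement can be chosen independently. So if $\theta\ne0$, some placement is live.

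To {\em exchange the rows} of two symbols is to give each the row of the other, while both keep their columns. Exchanging columns is defined likewise.

\begin{Lemma}\label{L:live}
Let $P$ be a live placement.
\begin{enumerate}
\item[(a)] Any permutation of the symbols $1,\ldots,n$ turns $P$ into a live placement.
\item[(b)] The symbols $1,\ldots,n$ occupy distinct nodes.
\item[(c)] Given a symbol $k$ and a column to its left, we can exchange the columns of $k$ and some symbol of that column to get a live placement. The same holds for exchanging rows, given a row above $k$.
\end{enumerate}
\begin{proof}
Part (a) holds because $\theta$ commutes with $\Sigma_n$. If $k,l\leq n$ shared a node, then $(k,l)$ would fix $\{P\}$ and negate $e_P\theta$, giving $2\theta(P)=0$. This proves (b), and is our only use of the characteristic.

For (c), let $X$ be the set of symbols in the given column or row. In the first case, Lemma \ref{L:relations}(a) shows that $\{P\}$ occurs in $(e_P(k,l))\theta$ for some $l\in X$. In the second, Lemma \ref{L:relations}(b) shows that $\{P\}(k,l)$ occurs in $e_P\theta$ for some $l\in X$. These are the two assertions.
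\end{proof}
\end{Lemma}

\section{Placements and paths}\label{S:paths}

A {\em line} is a row or a column that meets $[\lambda]$. We order the lines as follows. List the columns from left to right, and insert row $i$ after column $\lambda_i$, putting the lower rows first among rows of equal length. Then the rows appear from bottom to top, and
\begin{equation}\label{E:order}
(i,j)\in[\lambda]\quad\Longleftrightarrow\quad\mbox{column $j$ $<$ row $i$}.
\end{equation}
Write $x\cap y$ for the node in which two perpendicular lines meet. A {\em path} is a sequence of lines $x_0<x_1<\cdots<x_d$ that are alternately columns and rows, beginning with a column and ending with a row. Its nodes are the $x_{i-1}\cap x_i$. It is {\em greedy} if each $x_i$, for $i\geq1$, is the first line after $x_{i-1}$ that is perpendicular to $x_{i-1}$. A greedy path is determined by its two ends.

Let $P$ be a placement in which $1,\ldots,n$ occupy distinct nodes, and call these $n$ nodes {\em filled}. Each line has as many filled nodes as it has nodes in $[\lambda]$, except for one column $c$ and one row $r$, which have one fewer. In case (H), $c$ is the column of $[\lambda]\setminus[\alpha]$ and $r$ is the row of $[\lambda]\setminus[\beta]$. In case (E), they are the column and the row of $n+1$. A {\em defect} of $P$ is an unfilled node inside $[\lambda]$ or a filled node outside $[\lambda]$.

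\begin{Lemma}\label{L:path}
The defects of $P$ are the nodes of a path from $c$ to $r$.
\begin{proof}
Draw each defect as an arrow from the earlier to the later of its two lines. By \eqref{E:order}, defects inside $[\lambda]$ point from a column to a row, and defects outside point from a row to a column. So equally many arrows enter and leave each line, except that one extra arrow leaves $c$ and one extra arrow enters $r$.

Follow arrows from $c$ for as long as possible. The lines increase, so we must stop, and we can stop only at $r$. Delete the arrows used. Now equally many arrows enter and leave every line. No arrow can remain, since the last line that met one would be entered but not left.
\end{proof}
\end{Lemma}

We call this the {\em path of $P$}. It determines the filled nodes, and in case (E) the position of $n+1$. So it determines $P$ up to a permutation of $1,\ldots,n$. By Lemma \ref{L:live}(b), every live placement has a path.

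\begin{Proposition}\label{P:greedy}
Suppose that $\theta\ne0$. Among the paths of live placements, the first in lexicographic order is greedy.
\begin{proof}
Let $x_0<\cdots<x_d$ be this path, and let $P$ be a live placement to which it belongs. If it is not greedy, then there are consecutive terms $w:=x_{i-1}$ and $y:=x_i$, and a line $x$ parallel to $y$, with $w<x<y$. The node $w\cap y$ is a defect, and $w\cap x$ is not. We use Lemma \ref{L:live}(c) to make a live placement $Q$ in which $w\cap x$ is a defect.

If $w$ is a column, both nodes are inside $[\lambda]$. So $w\cap x$ holds a symbol $k\leq n$, and $w\cap y$ is unfilled. Row $y$ is above row $x$, so we can exchange the rows of $k$ and a symbol in $y$. This leaves $w\cap x$ unfilled, because $w\cap y$ was unfilled.

If $w$ is a row, both nodes are outside $[\lambda]$. So $w\cap y$ holds a symbol $k\leq n$. Column $x$ is to the left of column $y$, so we can exchange the columns of $k$ and a symbol in $x$. This fills $w\cap x$.

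No symbol has entered or left the column $x_0$, so the path of $Q$ starts at $x_0$. Only nodes on $x$ and $y$ have been altered, so $x_{j-1}\cap x_j$ is still a defect for $1\leq j<i$. The path of $Q$ therefore begins $x_0,\ldots,x_{i-1},x$. As $x<x_i$, this contradicts the choice of $P$.
\end{proof}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume that the space is non-zero. By Proposition \ref{P:greedy}, some placement $G$ has a greedy path. In case (H) the ends $c$ and $r$ are fixed, so no other greedy path can occur. Proposition \ref{P:greedy} and Lemma \ref{L:live}(a) now show that $\theta(G)\ne0$ for every $\theta\ne0$. Thus $\theta\mapsto\theta(G)$ is an injective linear map $\Hom_{F\Sigma_n}(S^\alpha,S^\beta)\rightarrow F$.
\end{proof}

For example, take $\alpha=(4,3)$ and $\beta=(3,3,1)$, so that $\lambda=(4,3,1)$. Writing $\mathsf R_i$ for row $i$ and $\mathsf C_j$ for column $j$, the order of the lines is
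$$
\mathsf C_1<\mathsf R_3<\mathsf C_2<\mathsf C_3<\mathsf R_2<\mathsf C_4<\mathsf R_1.
$$
The greedy path from $\mathsf C_1$ to $\mathsf R_1$ omits only $\mathsf C_3$. Marking the defects inside $[\lambda]$ by $\circ$ and those outside by bold type, we may take
$$
G=\begin{array}{cccc}
1&2&3&\circ\\
5&\circ&7&\mathbf 4\\
\circ&\mathbf 6&&
\end{array}
$$
Let $t$ be the tableau with rows $1234$ and $567$. Then $\theta$ is determined by the coefficient in $e_t\theta$ of the tabloid with rows $\{1,2,3\}$, $\{4,5,7\}$, $\{6\}$.

\section{Carter-Payne homomorphisms}

The next lemma is due to Ellers and Murray \cite[Lemma 2.5]{EM07}, and we express their argument in terms of placements. The deduction of Theorem \ref{T:CP} from it also follows \cite{EM07,EM10}.

Work in case (E). The lines fall into $2m$ runs, alternately of columns and of rows, with one run of rows for each distinct part of $\lambda$. Let $c_1<r_1<\cdots<c_m<r_m$ be the first lines of these runs. The greedy paths that start at the first column are the $m$ paths $c_1<r_1<\cdots<c_d<r_d$, for $1\leq d\leq m$.

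Take a $\lambda$-tableau with $n+1$ in the node $c_1\cap r_1$, and let $k_i$ be its symbol in $c_i\cap r_i$, for $i\geq2$. Keeping all columns, move $n+1$ to row $r_d$, and move $k_i$ to row $r_{i-1}$ for $2\leq i\leq d$. The result is a placement $G_d$ with the $d$-th of these paths.

\begin{Lemma}\label{L:independent}
The operators $1,L,\ldots,L^{m-1}$ on $S^\lambda$ are linearly independent.
\begin{proof}
It suffices to show that the coefficient of $\{G_d\}$ in $e_{G_d}L^j$ is $0$ for $j<d-1$, and $\pm1$ for $j=d-1$. For any placement $P$, the coefficient of $\{P\}$ in $e_P$ is $\pm1$ if $P$ is a $\lambda$-tableau, and $0$ otherwise. So our coefficient is a signed count of the ways to turn $G_d$ into a $\lambda$-tableau by $j$ steps, each exchanging the rows of $n+1$ and another symbol.

The symbols $k_2,\ldots,k_d$ are outside $[\lambda]$, so at least $d-1$ steps are needed. With exactly $d-1$ steps, each of these symbols moves once, and the other symbols among $1,\ldots,n$ stay put. Then $k_i$ must land in $c_i\cap r_i$, the only vacancy in its column, so $n+1$ must be in row $r_i$ just before that step. This forces the order $k_d,\ldots,k_2$, and that order does give a $\lambda$-tableau.
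\end{proof}
\end{Lemma}

We recall two standard facts. By \cite[9.3]{James}, there is a {\em Specht series} of $F\Sigma_n$-modules $0=V_0\subset\cdots\subset V_m=S^\lambda$ with $V_u/V_{u-1}\cong S^{\lambda^u}$. Also, the sum $E_n$ of the transpositions in $\Sigma_n$ acts on each Specht module for $\Sigma_n$ as the sum of the residues of its diagram \cite[Lemma 2.3]{EM07}. Since $L=E_{n+1}-E_n$, we get
\begin{equation}\label{E:lower}
V_u(L-\rho_u)\subseteq V_{u-1},\quad\mbox{for $1\leq u\leq m$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:CP}]
If $\rho_u\ne\rho_v$, then $E_n$ acts on the two modules by different scalars, and every homomorphism is zero. If $\rho_u=\rho_v$, then
$$
\prod_{i=u+1}^{v}(L-\rho_i)=\prod_{i=u}^{v-1}(L-\rho_i).
$$
By \eqref{E:lower}, this element sends $V_v$ into $V_u$ and $V_{v-1}$ into $V_{u-1}$. It commutes with $\Sigma_n$, so it induces a homomorphism $V_v/V_{v-1}\rightarrow V_u/V_{u-1}$. If this were zero, then $\prod_{i\ne u}(L-\rho_i)$ would annihilate $S^\lambda$, by \eqref{E:lower} again. That contradicts Lemma \ref{L:independent}. The induced map spans, by Theorem \ref{T:main}.
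\end{proof}

\section{Branching rules for endomorphism rings}

\begin{proof}[Proof of Theorem \ref{T:res}]
Let $\theta\ne0$ be as in case (E). By Lemma \ref{L:live}(c), some live placement has $n+1$ in the first column. So the greedy path in Proposition \ref{P:greedy} starts at the first column, and hence one of $G_1,\ldots,G_m$ is live. Thus $\theta\mapsto(\theta(G_1),\ldots,\theta(G_m))$ is injective, and the algebra has dimension at most $m$. By Lemma \ref{L:independent}, the powers $1,L,\ldots,L^{m-1}$ form a basis. By \eqref{E:lower}, the minimal polynomial of $L$ is $\prod_{u=1}^m(z-\rho_u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ind}]
Let $I:=S^\lambda\otimes_{F\Sigma_{n+1}}F\Sigma_{n+2}$. Mackey's formula gives $I{\downarrow_{\Sigma_{n+1}}}\cong S^\lambda\oplus S^\lambda{\downarrow_{\Sigma_n}}{\uparrow^{\Sigma_{n+1}}}$. By Frobenius reciprocity,
$$
\dim\End_{F\Sigma_{n+2}}(I)=\dim\End_{F\Sigma_{n+1}}(S^\lambda)+\dim\End_{F\Sigma_n}(S^\lambda{\downarrow_{\Sigma_n}})=1+m,
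$$
using the case of equal partitions in Theorem \ref{T:main}, and Theorem \ref{T:res}.

Let $\varepsilon$ be the sum of the residues of $[\lambda]$, and put $J:=E_{n+2}-\varepsilon$. By \cite[17.14]{James}, $I$ has a series whose factors are the Specht modules obtained by adding a node to $\lambda$, each occurring once. Hence $\prod_{u=0}^m(J-\sigma_u)$ annihilates $I$. It remains to show that $g(J)$ is non-zero on $I$ whenever $g$ is monic of degree $d$, with $1\leq d\leq m$. This is part of \cite[Theorem 2.7]{EM07}; we deduce it from Lemma \ref{L:independent}.

Put $K:=E_{n+2}-E_{n+1}$. As $K$ commutes with $\Sigma_{n+1}$, we have $(v\otimes1)g(J)=v\otimes g(K)$ for $v\in S^\lambda$. Write
$$
K^j=a_j+\sum_{i=1}^{n+1}b_{j,i}\,(i,n+2),\quad\mbox{with $a_j,b_{j,i}\in F\Sigma_{n+1}$.}
$$
Each $a_j$ is central in $F\Sigma_{n+1}$, so it acts on $S^\lambda$ as a scalar. The identity $(i,n+2)(h,n+2)=(h,i)(i,n+2)$, for $h\ne i$, gives
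$$
b_{j+1,n+1}=a_j+b_{j,n+1}L,\quad\mbox{where $a_0=1$ and $b_{0,n+1}=0$.}
$$
It follows that the component of $v\otimes g(K)$ in $S^\lambda\otimes(n+1,n+2)$ is $vf(L)\otimes(n+1,n+2)$, where $f$ is monic of degree $d-1<m$ and does not depend on $v$. By Lemma \ref{L:independent}, this is non-zero for some $v$.
\end{proof}

\end{document}
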